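\documentclass{amsart}

\usepackage{amssymb,latexsym}

\def\C{{\mathbb C}}
\def\R{{\mathbb R}}
\def\Q{{\mathbb Q}}
\def\Z{{\mathbb Z}}
\def\Re{{\rm Re\,}}

\begin{document}

\title{\bf Polynomial potentials with the same period function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass{Primary 34C25; Secondary 34A55, 30D05, 12F10}

\keywords{Period function; inverse problem; isoperiodic potentials;
Chebyshev polynomials; compositions; monodromy}

\begin{abstract}
We find all pairs of real polynomial potentials having families of periodic
orbits with the same dependence of the period on the energy. No convexity,
symmetry or genericity is assumed. In degrees above two, the only coincidences
besides translations and reflections come from Chebyshev polynomials, from the
two wells of a quartic, and from the three wells of an even sextic.
\end{abstract}

\maketitle

This note solves the polynomial case of the inverse problem for the period
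function, which goes back to Abel \cite{ab}: {\it describe all real polynomials
$V(x),$ $\tilde V(x)$ for which the equations $\ddot x=-V'(x)$ and
$\ddot x=-\tilde V'(x)$ have families of periodic solutions whose periods
coincide at equal energies.}

By a {\it well} of $V$ over an open interval $J\subset\R$ we mean a continuous
family of segments $I(E)=[x_1(E),x_2(E)],$ $E\in J,$ such that $x_1<x_2$ are
simple roots of $V(x)=E$ and $V<E$ between them. The segments may contain any
number of critical points of $V,$ so every period annulus is covered. The period
function of the well is
$$T(E)=\sqrt2\int_{I(E)}\frac{dx}{\sqrt{E-V(x)}}.$$
Let $\tilde I(E)=[y_1(E),y_2(E)]$ be a well of $\tilde V$ over $J,$ with period
function $\tilde T.$ The identity $T\equiv\tilde T$ obviously holds if
$$\tilde V(x)=V(\pm x+c),\qquad I=\pm\tilde I+c,\qquad c\in\R. \eqno(*)$$
The question is what else can happen.

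For a well around a single minimum, $T$ determines the width $x_2-x_1$ and
nothing more (see \cite{ab} and \cite{ll}, \S 12). Thus a smooth or analytic
potential can be changed by an arbitrary shear, and uniqueness can only come from
algebraicity. Chalykh and Veselov \cite{cv} found all rational potentials with
constant $T.$ Asorey, Cari\~nena, Marmo and Perelomov \cite{ac} raised the problem
for non-constant $T$ and proposed translations, reflections and Joukowski
transformations as the answer for rational potentials. For polynomials this list
reduces to $(*).$ Their result (\cite{ac}, Theorem 4) assumes, however, that one
of the potentials is an even convex polynomial, and without such an assumption
$(*)$ is not necessary. It is classical that the two wells of a quartic have equal
periods, and Ba\c sar, Dunne and \"Unsal \cite{bd} observed that all wells of a
Chebyshev potential have proportional periods. To our knowledge, no classification
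was available for general polynomials, even for wells around a single minimum.
We give a complete one.

Let $C_N$ be the Chebyshev polynomial, $C_N(\cos\theta)=\cos N\theta.$ For
$0<k<N$ put
$$W_{N,k}(x)=(-1)^kC_N\Big(\cos\frac{\pi k}{N}+x\sin\frac{\pi k}{N}\Big).$$
Then $W_{N,k}(0)=1$ and $W_{N,N-k}(x)=W_{N,k}(-x).$

\vskip 0.1cm

\noindent{\bf Theorem.} {\it Let $\deg V\geq3.$ The identity $T\equiv\tilde T$
holds on $J$ if and only if, after substitutions $x\mapsto\pm x+c$ in each of the
potentials and possibly after interchanging them, one of the following cases
occurs.

{\rm (a)} $\tilde V=V$ and $\tilde I=I.$

{\rm (b)} $V(x)=A(W_{N,k}(\lambda x))$ and $\tilde V(x)=A(W_{N,l}(\lambda x)),$
where $A\in\R[z],$ $\lambda>0$ and $0<k<l\leq N/2.$ Both wells contain the origin,
and $E\leq\max_{[-1,1]}A$ on $J.$

{\rm (c)} $\tilde V=V$ has degree four, and $\tilde I\neq I.$

{\rm (d)} $V$ is an even polynomial of degree six with three wells over $J,$ and
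$\tilde V(x)=V(x/2).$ The well $I$ is the middle one, and $\frac12\tilde I$ is a
lateral one.}

\vskip 0.1cm

We first pass from periods to a linear relation between algebraic functions.
Reductions of this kind were used for vanishing hyperelliptic integrals in
\cite{cm} and \cite{gp}. The trace argument in Claim 2 is modelled on Fried's
treatment of reducible polynomials $f(x)-g(y)$ in \cite{fr}, and Claim 4 uses a
theorem of Pakovich and Muzychuk \cite{pm}.

In Claims 1--6 we assume that $T\equiv\tilde T$ and $n=\deg V\geq3.$ Translate $x$
in each potential so that its coefficient following the leading one is zero. Add
the same constant to both potentials so that $0\in J$ and no critical value of $V$
or $\tilde V$ is on the imaginary axis. Continuing $x_1,x_2,y_1,y_2$ along the
upper half of this axis, we identify them with convergent Puiseux series at
infinity. Set
$$w=x_2-x_1,\qquad \tilde w=y_2-y_1,\qquad h=w-\tilde w.$$
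Call a function {\it negligible} if for large values of its argument $E$ it is the
sum of a convergent series in the powers $E^{-1/2},E^{-3/2},E^{-5/2},\dots$

\vskip 0.1cm

\noindent{\bf Claim 1.} {\it The function $h$ is negligible, and
$\deg\tilde V=n.$}

\vskip 0.1cm

\noindent{\it Proof.} For small $E>0$ we have
$$\frac{T(E)}{\sqrt2}=\int_{I(0)}\frac{dx}{\sqrt{E-V(x)}}
+\int_0^E\frac{w'(t)\,dt}{\sqrt{E-t}}.$$
The first integral is holomorphic outside $(-\infty,0]$ and negligible. Subtract
the corresponding formula for $\tilde T$ and continue analytically to $E=i\tau,$
$\tau>0.$ With $g(\tau)=h(i\tau),$ we find that
$\int_0^\tau g'(\xi)(\tau-\xi)^{-1/2}d\xi$ is a negligible function of $\tau.$

Choose $\tau_0$ inside the domain of convergence of the expansion
$g=\sum c_\mu\tau^\mu.$ The exponents $\mu$ have a common denominator. None of them
is an integer, since the terms with integer exponents are the same in all branches
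of $V^{-1},$ and likewise for $\tilde V^{-1}.$ The integral over $[0,\tau_0]$ is
negligible. For $\mu\notin\Z$ and $\tau>\tau_0,$
$$\int_{\tau_0}^{\tau}\frac{\xi^{\mu-1}d\xi}{\sqrt{\tau-\xi}}
=B(\mu,\tfrac12)\,\tau^{\mu-1/2}
-\sum_{q\geq0}\binom{2q}{q}\frac{\tau_0^{\mu+q}}{4^q(\mu+q)}\,\tau^{-q-1/2},$$
where $B$ is the beta function. This is clear for $\mu>0$ and follows in general
by continuation in $\mu.$ On our set of exponents both $B(\mu,\frac12)$ and
$1/(\mu+q)$ are bounded, so we may multiply by $\mu c_\mu$ and sum. It follows that
$\sum\mu c_\mu B(\mu,\frac12)\tau^{\mu-1/2}$ is negligible. Since it has no
exponents in $\frac12+\Z,$ it is zero. But
$B(\mu,\frac12)=\sqrt\pi\,\Gamma(\mu)/\Gamma(\mu+\frac12)$ vanishes only for
$\mu=-\frac12,-\frac32,\dots$ Hence $h$ is negligible.

Finally, the expansions of $w$ and $\tilde w$ begin with non-zero multiples of
$E^{1/n}$ and $E^{1/\deg\tilde V},$ and these terms must cancel. $\Box$

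\vskip 0.1cm

Put $u=E^{1/n}$ and $\zeta=e^{2\pi i/n},$ and write
$$x_1=X(u)=\sum_{j\leq1}a_ju^j,\qquad y_1=Y(u)=\sum_{j\leq1}b_ju^j,
\qquad a_1b_1\neq0.$$
The roots of $V(x)=E$ and of $\tilde V(y)=E$ are $X_\delta=X(\zeta^\delta u)$ and
$Y_\delta=Y(\zeta^\delta u),$ $\delta\in\Z/n\Z.$ Each of these two sets of roots
has sum zero, so $a_j=b_j=0$ for $n\mid j.$ We have $x_2=X(\omega u)$ and
$y_2=Y(\tilde\omega u),$ where $\omega,\tilde\omega\neq1$ are $n$-th roots of unity.

Let $G$ be the Galois group over $\C(E)$ of the field generated by all
$X_\delta,Y_\delta.$ It contains the substitution $\sigma:u\mapsto\zeta u.$ Fix a
$G$-invariant Hermitian product on the $\C$-span of these roots. We shall use the
following observation: {\it an element of this span fixed by the stabilizer of
$X_0$ is a multiple of $X_0,$ and the same holds for $Y_0.$} Indeed, such an
element lies in $\C(X_0)$ and is integral over $\C[E],$ so it is a polynomial in
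$X_0.$ Its expansion is $O(u)$ and has no constant term.

For $D\subset\Z/n\Z$ write $\hat D(j)=\sum_{\delta\in D}\zeta^{j\delta}.$

\vskip 0.1cm

\noindent{\bf Claim 2.} {\it For all $j$ we have $|a_j/a_1|=|b_j/b_1|.$ Moreover,
there are $D\subset\Z/n\Z$ and $\nu\neq0$ such that
$\sum_{\delta\in D}Y_\delta=\nu X_0$ and $|\hat D(j)|=|\hat D(1)|\neq0$ whenever
$a_j\neq0.$}

\vskip 0.1cm

\noindent{\it Proof.} By Claim 1, $\sigma h=-h.$ Thus
$w+\sigma w=\tilde w+\sigma\tilde w,$ and this element is non-zero because
$\zeta\neq-1.$ So the spans of the $X_\delta$ and of the $Y_\delta$ are not
orthogonal, and some $Y_{\delta_0}$ is not orthogonal to $X_0.$ The $G$-orbit of
the pair $(X_0,Y_{\delta_0})$ is $\sigma$-invariant, so it has the form
$\{(X_\gamma,Y_{\gamma+\delta}):\gamma\in\Z/n\Z,\ \delta\in D\}.$ By the
observation above,
$$\sum_{\delta\in D}Y_\delta=\nu X_0,\qquad\sum_{\delta\in D}X_{-\delta}=\nu'Y_0.$$
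Here $\nu\neq0,$ since all terms of the first sum have the same non-zero product
with $X_0.$ Comparison of coefficients gives
$$\hat D(j)\,b_j=\nu a_j,\qquad\overline{\hat D(j)}\,a_j=\nu'b_j. \eqno(1)$$
The case $j=1$ shows that $\hat D(1)\neq0$ and $\nu'\neq0.$ Hence $a_j$ and $b_j$
vanish simultaneously. If they do not vanish, divide the equalities (1) by those
for $j=1.$ We see that $|\hat D(j)/\hat D(1)|$ equals both $|a_j/a_1|:|b_j/b_1|$
and its inverse, so all these ratios are $1.$ $\Box$

\vskip 0.1cm

\noindent{\bf Claim 3.} {\it If $h=0,$ then {\rm(a)} or {\rm(b)} holds.}

\vskip 0.1cm

\noindent{\it Proof.} Put $r=|a_1|$ and $\tilde r=|b_1|.$ Let
$\alpha_1,\alpha_2,\beta_1,\beta_2$ be the coefficients of $u$ in any $G$-conjugate
of the quadruple $x_1,x_2,y_1,y_2.$ Then $|\alpha_1|=|\alpha_2|=r,$
$|\beta_1|=|\beta_2|=\tilde r$ and $\alpha_1-\alpha_2=\beta_1-\beta_2\neq0.$
Dividing the last equality by its complex conjugate we get
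$\alpha_1\alpha_2/r^2=\beta_1\beta_2/\tilde r^2.$ Since $a_0=b_0=0,$ all conjugates
of $x_1x_2/r^2-y_1y_2/\tilde r^2$ are therefore bounded at infinity. This function
is integral over $\C[E],$ so
$$\frac{x_1x_2}{r^2}-\frac{y_1y_2}{\tilde r^2}={\rm const}. \eqno(2)$$

For the quadruple itself, choose $\rho$ with $\rho^2=\alpha_1\alpha_2/r^2.$ Then
$\alpha_{1,2}=r\rho e^{\pm i\varphi}$ and $\beta_{1,2}=\tilde r\rho e^{\pm i\psi},$
where $\varphi,\psi\in\pi\Q$ and $r\sin\varphi=\tilde r\sin\psi\neq0.$ In the
variable $v=\rho u$ we have
$$x_{1,2}=r\sum_{j\leq1}f_je^{\pm ij\varphi}v^j,\qquad
y_{1,2}=\tilde r\sum_{j\leq1}g_je^{\pm ij\psi}v^j.$$
Here $f_1=g_1=1,$ $f_0=g_0=0,$ and $|f_j|=|g_j|$ by Claim 2. The equality $h=0$
reads
$$f_j\,\frac{\sin j\varphi}{\sin\varphi}=g_j\,\frac{\sin j\psi}{\sin\psi}.
\eqno(3)$$

Suppose first that $r=\tilde r.$ Then $e^{i\psi}$ is $e^{i\varphi}$ or
$-e^{-i\varphi}.$ The reflection of $\tilde V$ replaces $(y_1,y_2)$ by
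$(-y_2,-y_1),$ so we may assume that $\psi=\varphi.$ By (3), $f_{-1}=g_{-1},$ whence
$y_1-x_1=O(v^{-2}).$ The function
$$(y_1-x_1)(y_1+x_2)=y_1y_2-x_1x_2$$
is constant by (2) and tends to zero at infinity. So either $y_1=x_1,$ $y_2=x_2,$
or $y_1=-x_2,$ $y_2=-x_1.$ In both cases we have (a).

Now let $r\neq\tilde r,$ so that $|\sin\varphi|\neq|\sin\psi|.$ Let $N$ be the least
positive integer with $N\varphi,N\psi\in\pi\Z.$ Clearly $N\geq3.$ For $j=\pm1+Nq$
put $\varepsilon_j=\cos Nq\varphi$ and $\tilde\varepsilon_j=\cos Nq\psi.$ These
numbers are $\pm1,$ and (3) gives
$$\varepsilon_jf_j=\tilde\varepsilon_jg_j,\qquad j\equiv\pm1\pmod N. \eqno(4)$$
We show that no other exponents occur. Otherwise let $j\leq-2$ be the largest
exponent with $f_j\neq0$ and $j\not\equiv\pm1\pmod N.$ The coefficient of $v^{j+1}$
in (2) gives
$$\sum_{j'+j''=j+1}\big(f_{j'}f_{j''}\cos(j'-j'')\varphi
-g_{j'}g_{j''}\cos(j'-j'')\psi\big)=0.$$
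Consider a term with $f_{j'}f_{j''}\neq0$ and $j',j''\neq1.$ Both indices exceed
$j,$ so each is congruent to $\pm1.$ Their sum is not divisible by $N,$ so they are
congruent to each other. The two cosines are then $\varepsilon_{j'}\varepsilon_{j''}$
and $\tilde\varepsilon_{j'}\tilde\varepsilon_{j''},$ and the term vanishes by (4).
What remains is the first of the equalities
$$f_j\cos(j-1)\varphi=g_j\cos(j-1)\psi,\qquad
f_j\cot\varphi\,\sin(j-1)\varphi=g_j\cot\psi\,\sin(j-1)\psi,$$
and the second is obtained by subtracting the first from (3). Since
$|f_j|=|g_j|\neq0,$ the first equality gives
$|\sin(j-1)\varphi|=|\sin(j-1)\psi|.$ Since $|\cot\varphi|\neq|\cot\psi|,$ the second
forces both sines to vanish. Thus $N\mid j-1,$ a contradiction.

Let $F_+$ and $F_-$ be the sums of $\varepsilon_jf_jv^j$ over $j\equiv1$ and over
$j\equiv-1\pmod N.$ By (4),
$$x_{1,2}=r(e^{\pm i\varphi}F_++e^{\mp i\varphi}F_-),\qquad
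y_{1,2}=\tilde r(e^{\pm i\psi}F_++e^{\mp i\psi}F_-).$$
The left side of (2) equals $2(\cos2\varphi-\cos2\psi)F_+F_-,$ so $F_+F_-$ is
constant. (The appearance of Chebyshev polynomials at this point is familiar from
Bilu's description \cite{bi} of the quadratic factors of $f(x)-g(y)$; we argue
directly.) The function $F_+-F_-$ is a purely imaginary multiple of $w.$ As
$\cos\varphi$ and $\cos\psi$ are not both zero, $F_++F_-$ is a real multiple of
$x_1+x_2$ or of $y_1+y_2.$ Hence $F_\pm$ continue to $J,$ where
$F_-=\overline{F_+}$ and $|F_+|$ is a positive constant. Multiplying $r,\tilde r$
by $2|F_+|$ we obtain
$$x_{1,2}=r\cos(\theta\pm\varphi),\qquad y_{1,2}=\tilde r\cos(\theta\pm\psi),
\qquad r\sin\varphi=\tilde r\sin\psi,$$
with a non-constant continuous real function $\theta$ on $J.$ These formulas are
preserved when all three angles are replaced by their negatives or by their
supplements, and $x_2-x_1=2r\sin\varphi\sin\theta>0.$ So we may assume that
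$\varphi=\pi k/N$ and $\psi=\pi l/N$ with $0<k,l<N,$ and that
$0<\theta(0)\leq\pi/2.$

The four trigonometric polynomials $V(r\cos(t\pm\varphi)),$
$\tilde V(\tilde r\cos(t\pm\psi))$ agree for $t\in\theta(J),$ and hence for all $t.$
Their common value is even in $t$ and has periods $2\varphi,$ $2\psi,$ $2\pi.$ It
therefore has period $2\pi/N$ and equals $A(\cos Nt)$ for some $A\in\R[z].$ Thus
$$V(x)=A\big((-1)^kC_N(x/r)\big),\qquad
\tilde V(x)=A\big((-1)^lC_N(x/\tilde r)\big).$$
Moving the origins to $r\cos\varphi$ and $\tilde r\cos\psi,$ we get the polynomials
of (b) with $\lambda^{-1}=r\sin\varphi.$

It remains to locate the wells. As $\sin\varphi\neq\sin\psi,$ one of $k,l,$ say $k,$
satisfies $2\leq k\leq N-2.$ For $E=0$ the segment $I(E)$ is the image under
$t\mapsto r\cos t$ of a subsegment of $[0,\pi]$ of length
$2\min(\theta,\varphi,\pi-\varphi).$ This length is at most $2\pi/N,$ because
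$V(r\cos t)$ has period $2\pi/N$ and $V<E$ inside $I(E).$ Hence
$\theta(0)\leq\pi/N.$ On $J$ the function $\theta$ never takes the value $0,$ since
$x_1\neq x_2,$ or the value $\pi/N,$ since $V'(x_1)\neq0.$ So $0<\theta<\pi/N$ on
$J.$ Consequently the wells contain the new origins, and
$E=A(\cos N\theta)\leq\max_{[-1,1]}A.$ Reflections and an interchange now give
$k<l\leq N/2.$ $\Box$

\vskip 0.1cm

From now on let $h\neq0.$ By Claim 1, $n$ is even and $h$ contains only powers
$u^j$ with $j\equiv n/2\pmod n.$ Write $n=2^es$ with $s$ odd, and let $K$ be the set
of residues modulo $n$ of those $j$ for which $a_j\neq0,$ or equivalently
$b_j\neq0.$ Then $0\notin K,$ while $1\in K$ and $n/2\in K.$

Denote by $\Pi_d$ the space of $d$-periodic vectors in $\Q^{\Z/n\Z}.$ We need the
following consequence of Theorem 3.1 of \cite{pm}: {\it if a group of permutations
of $\Z/n\Z$ contains the cycle $\delta\mapsto\delta+1,$ then each of its irreducible
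invariant subspaces in $\Q^{\Z/n\Z}$ is the orthogonal complement in some $\Pi_d,$
$d\mid n,$ of a sum of spaces $\Pi_f$ with $f\mid d,$ $f<d.$}

\vskip 0.1cm

\noindent{\bf Claim 4.} {\it The set $K$ contains all residues not divisible by
$2^e$ and is invariant under multiplication by integers prime to $n.$ The span $M$
of the $X_\delta$ has dimension $|K|.$}

\vskip 0.1cm

\noindent{\it Proof.} The orthogonal projection of $X_0$ to an invariant subspace
of $M$ is fixed by the stabilizer of $X_0,$ so it is a multiple of $X_0.$ Hence $M$
is irreducible. Its dual is isomorphic to the space $U\subset\C^{\Z/n\Z}$ of vectors
$(\ell(X_\delta))_\delta,$ $\ell\in M^*.$ Taking for $\ell$ the coefficients of the
expansions, we see that $U$ has the basis $\chi_j=(\zeta^{j\delta})_\delta,$
$j\in K.$

The Galois conjugates of $U$ over $\Q$ are irreducible invariant subspaces
containing the rational vector $\chi_{n/2}.$ So they all equal $U.$ This proves the
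invariance of $K$ and shows that $U$ is defined over $\Q.$ Apply the theorem quoted
above. Since $\chi_1\in U,$ we have $d=n.$ Since $\chi_{n/2}\in U,$ all the numbers
$f$ are odd and thus divide $s.$ So $U$ contains the orthogonal complement of
$\Pi_s,$ which is spanned by the $\chi_j$ with $2^e\nmid j.$ $\Box$

\vskip 0.1cm

\noindent{\bf Claim 5.} {\it The degree $n$ is $4$ or $6.$}

\vskip 0.1cm

\noindent{\it Proof.} Suppose that $n\geq8.$ For $j\not\equiv n/2$ we have
$a_j(\omega^j-1)=b_j(\tilde\omega^j-1).$ By Claim 2 this gives
$$\Big|\frac{\omega^j-1}{\omega-1}\Big|
=\Big|\frac{\tilde\omega^j-1}{\tilde\omega-1}\Big|,
\qquad j\in K,\quad j\not\equiv n/2.$$
If $4\mid n,$ we may take $j=2$ and get $\Re\omega=\Re\tilde\omega.$ If $4\nmid n,$
we take $j=3$ and get either the same equality or
$\Re\omega+\Re\tilde\omega=-1.$ The latter relation is preserved by Galois
conjugation, so no conjugate of $\omega$ or $\tilde\omega$ has positive real part.
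As $4\nmid n,$ their orders are then $2$ or $3,$ and both real parts are $-1/2.$
Thus always $\tilde\omega=\omega^{\pm1}.$

Reflecting $\tilde V$ if necessary, we may assume that $\tilde\omega=\omega.$ Then
$$h=\sum(a_j-b_j)(\omega^j-1)u^j.$$
Since $h\neq0,$ we have $\omega^{n/2}=-1,$ so the order of $\omega$ is divisible by
$2^e.$ It follows that $a_j=b_j$ if $2^e\nmid j$ and $j\not\equiv n/2,$ whereas
$a_j\neq b_j$ for some $j\equiv n/2.$

Take $D$ and $\nu$ from Claim 2. By (1) and Claim 4, $\hat D(j)=\nu$ if
$2^e\nmid j$ and $j\not\equiv n/2.$ In particular $\nu=\hat D(1)=\hat D(-1)$ is
real. The real number $\hat D(n/2)$ differs from $\nu$ and has the same modulus, so
it is $-\nu.$ By Fourier inversion, the indicator function of $D$ is
$${\bf 1}_D(\delta)=\nu\,{\bf 1}_{\{0\}}(\delta)-\frac{2\nu}{n}(-1)^\delta
+p(\delta),$$
where $p$ has period $s.$ Consider the differences
${\bf 1}_D(\delta)-{\bf 1}_D(\delta+s),$ which belong to $\{0,\pm1\}.$ For
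$\delta\not\equiv0,-s$ they are $\pm4\nu/n,$ so $|\nu|=n/4.$ For $\delta=0$ the
difference has modulus $n/4-1,$ so $n=8.$ But then $s=1$ and
${\bf 1}_D(0)-{\bf 1}_D(2)=\nu=\pm2,$ which is impossible. $\Box$

\vskip 0.1cm

\noindent{\bf Claim 6.} {\it If $h\neq0,$ then {\rm(c)} or {\rm(d)} holds.}

\vskip 0.1cm

\noindent{\it Proof.} By Claims 4 and 5, either $K$ consists of all non-zero
residues and $n\in\{4,6\},$ or $n=6$ and $K=\{1,3,5\}.$ We show first that the sum
$\sum_{\delta\in D}Y_\delta=\nu X_0$ of Claim 2 equals $\pm Y_\gamma$ for some
$\gamma.$

In the first case $|\hat D(j)|$ is the same for all $j\not\equiv0.$ So all non-zero
residues have the same number of representations as a difference of two elements of
$D,$ and the prime $n-1$ divides $|D|(|D|-1).$ As $0<|D|<n,$ we get $|D|=1$ or
$|D|=n-1.$ The assertion follows because $\sum Y_\delta=0.$

In the second case $Y_{\delta+3}=-Y_\delta,$ and our sum is $d_0Y_0+d_2Y_2+d_4Y_4$
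with $d_\delta\in\{0,\pm1\}$ not all zero. We have
$$0=|\hat D(3)|^2-|\hat D(1)|^2=3(d_0d_2+d_2d_4+d_4d_0),$$
so exactly one $d_\delta$ is non-zero.

Thus $\tilde V(\kappa x)=V(x)$ for some $\kappa\in\C^*,$ and
$$h=x_2-x_1-\kappa(x_4-x_3), \eqno(5)$$
where $x_3=y_1/\kappa$ and $x_4=y_2/\kappa$ are roots of $V(x)=E.$

In the first case write (5) as $h=\sum c_\delta X_\delta.$ Here $\sum c_\delta=0,$
and at most four of the $c_\delta$ are non-zero. As $h$ contains only the powers
$u^j$ with $j\equiv n/2,$ the vector $(c_\delta)$ is a non-zero multiple of
$\chi_{n/2}.$ So $n=4,$ the roots $x_1,\dots,x_4$ are distinct, and $\kappa=\pm1.$
This is (c).

In the second case $V$ is even, the roots are $\pm X_0,\pm X_2,\pm X_4,$ and
$X_0,X_2,X_4$ form a basis of $M.$ The equality $\sigma h=-h$ means that $h$ is a
non-zero multiple of $X_0+X_2+X_4.$ In this basis each of $x_2-x_1$ and $x_4-x_3$
has either one non-zero coordinate, equal to $\pm2,$ or two, equal to $\pm1.$
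Together they must involve all three basis vectors. If both had two non-zero
coordinates, then the two coordinates of $h$ where they do not overlap would give
$\kappa=\pm1,$ and the third would be even, which is impossible. So, after
interchanging $V$ and $\tilde V$ if necessary, $x_2=-x_1,$ the roots
$\pm x_1,\pm x_3,\pm x_4$ are distinct, and $\kappa=\pm2.$ Then
$\tilde V(x)=V(x/2),$ and $-\frac12\tilde I,$ $I,$ $\frac12\tilde I$ are three
distinct wells of $V,$ of which $I$ is symmetric. This is (d). $\Box$

\vskip 0.1cm

Claims 3 and 6 prove necessity. To finish the proof of the theorem we check that
the periods do agree in cases (b), (c) and (d).

In case (b) let $\theta\in(0,\pi/N]$ be the least angle with $A(\cos N\theta)=E,$
and put $\varphi=\pi k/N.$ The substitution
$$\lambda x=\frac{\cos(\varphi-t)-\cos\varphi}{\sin\varphi}$$
maps $[-\theta,\theta]$ monotonically onto $I(E)$ and turns $V(x)$ into
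$A(\cos Nt).$ It splits the differential into two summands,
$$\lambda\,dx=\cos t\,dt-\cot\varphi\,\sin t\,dt.$$
The second summand is odd and contributes nothing to the period. Hence
$$T(E)=\frac{\sqrt2}{\lambda}\int_{-\theta}^{\theta}
\frac{\cos t\,dt}{\sqrt{E-A(\cos Nt)}},$$
which does not depend on $k.$ The smallest example, with $N=4$ and $A(z)=(1-z)/8,$
is the pair $x^2+x^3+x^4/4$ and $x^2-x^4.$

In cases (c) and (d) all roots of $V(x)=E$ are endpoints of wells. The function
$(E-V(x))^{-1/2}$ has a single-valued branch outside the wells and is $O(x^{-2})$
at infinity. Its boundary values from above change sign from each well to the next.
By the Cauchy theorem the alternating sum of the periods of the wells is zero. For
a quartic this says that the two periods are equal. For an even sextic it says that
the period of the middle well is twice that of a lateral one, and passing from
$V(x)$ to $V(x/2)$ doubles all periods. This completes the proof.

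In cases (b), (c) and (d) both potentials have at least three distinct real
critical points. So condition $(*)$ is necessary and sufficient for every $V$ of
degree at least three with at most two real critical points. It is also necessary
and sufficient whenever $\deg V\notin\{2,4,6\}$ and $V$ is not a polynomial in
$C_N(\alpha x+\beta)$ with $N\geq4.$ The excluded degree two is that of the harmonic
oscillator, where the argument of Claim 1 shows that $\tilde V$ is a harmonic
oscillator with the same frequency. Finally, replacing $\tilde V(x)$ by
$\tilde V(x/c),$ $c>0,$ multiplies its periods by $c.$ The theorem therefore also
describes all pairs of wells with proportional periods, and in particular gives the
converse to the observation of \cite{bd}.

\end{document}
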